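\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dact}{\boldsymbol{.}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ssrk}{rk_{ss}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
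\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\begin{document}

\title[Commuting varieties and modality]{Commuting varieties and the modality of Borel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\fu$ be the Lie algebra of the unipotent radical of a Borel subgroup $B$ of a connected reductive group in good characteristic. We give a short proof of
Farnsteiner's theorem on the dimension and the equidimensionality of the commuting variety of $\fu$. The proof counts equations and uses no classification of $B$-orbits. \end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field, $G$ a connected reductive group over $k$ with center $Z(G)$, and $U$ the unipotent radical of a Borel subgroup $B \subseteq G$.
This note relates the commuting variety
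\[ \cC_2(\fu):=\{(x,y) \in \fu\times\fu \ ; \ [x,y]=0\}\]
of $\fu:=\Lie(U)$ to the adjoint action of $B$ on $\fu$.

In characteristic zero, Goodwin and R\"ohrle \cite{GR} characterized the equidimensionality of $\cC_2(\fu)$ by the finiteness of the number of $B$-orbits. Farnsteiner \cite{Fa} carried their
result over to good characteristic and expressed $\dim\cC_2(\fu)$ through the modality $\modd(B;\fu)$. Both papers use the classification of the cases with finitely many orbits (see \cite{HR})
to reduce to the types $A_1,\ldots,A_4$ and $B_2$. They then work through lists of orbits, of which there are $61$ in type $A_4$. The dimension formula of \cite{Fa} rests on Springer isomorphisms and on
the identity $\modd(U;\fu)=\modd(B;\fu)+\rk(G)$ for simple $G$, which Goodwin, Mosch and R\"ohrle \cite[Thm.10]{GMR} prove by induction on the rank, using a parametrization of the $U$-orbits.

Our aim is to prove the main result of \cite{Fa} without any of these tools.

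\bigskip

\begin{thm*} If $\Char(k)$ is good for $G$, then
\[ \dim \cC_2(\fu)=\dim B-\dim Z(G)+\modd(B;\fu),\]
and $\cC_2(\fu)$ is equidimensional precisely when $\fu$ consists of finitely many $B$-orbits. \end{thm*}

\bigskip
\noindent
The starting point is that a commutator $[x,y]$ has no component in a simple root space. If $G$ has $r$ simple roots, then $\cC_2(\fu)$ is thus defined by $\dim\fu-r$ equations, and each
of its irreducible components has dimension at least $\dim\fu+r=\dim B-\dim Z(G)$. This bound replaces the case analysis. The same count, made relative to a Levi subgroup, replaces the appeal to
\cite[Thm.10]{GMR}.

For strictly upper triangular matrices, this count is due to Basili \cite[Prop.1(ii), Prop.3]{Ba}, who also uses it to pass from size $n-1$ to size $n$. Goddard and Goodwin
\cite[Lem.5.3]{GG} give an analogous bound for parabolic subalgebras. We carry out the count for every root system and every Levi subgroup, and show that it settles the difficult direction of both
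assertions of the Theorem. The other steps follow known lines. The passage to Levi subgroups is the device of Bala and Carter, which also underlies \cite[Thm.10]{GMR}. The separability of $U$-orbits is due to Goodwin
\cite[(4.2)]{Go}, and we include a proof by Richardson's method \cite{Ri}. The projection onto the first factor and the open $B$-orbit are used as in \cite{GR} and \cite{Fa}.

Section \ref{S:Pre} contains two general lemmas on modality, Section \ref{S:Cen} two estimates for centralizers, and Section \ref{S:Com} the proof of the Theorem. Besides dimension theory and the structure
theory of reductive groups, we quote two classical facts: the existence of non-degenerate trace forms in good characteristic, and the existence of an open $B$-orbit in $\fu$.

\bigskip

\section{Preliminaries}\label{S:Pre}
Varieties may be reducible, and the dimension of a constructible set is that of its closure. We use the fiber dimension theorem and Krull's theorem in the following forms, cf.\ \cite[(I.\S7, I.\S8)]{Mu}.
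Let $f : X \lra Y$ be a morphism with $X \ne \emptyset$.
\begin{enumerate}
\item[(D1)] If all non-empty fibers of $f$ have dimension $\ge n$, then $\dim X \ge \dim f(X)+n$. The same holds with both inequalities reversed.
\item[(D2)] If $X$ is irreducible and $Y$ is a vector space, then every irreducible component of $f^{-1}(0)$ has dimension $\ge \dim X-\dim Y$.
\end{enumerate}

Let $K$ be a connected algebraic group that acts on a non-empty variety $Y$, and write $C_K(y)$ for the stabilizer of $y \in Y$. By semicontinuity, the sets
\[ Y_{[i]} := \{y \in Y \ ; \ \dim K\dact y = i\} \ \ \ \ \ \ (i \in \NN_0)\]
are locally closed. The {\it modality} of the action is
\[ \modd(K;Y) := \max\{\dim Y_{[i]}-i \ ; \ Y_{[i]}\ne\emptyset\}.\]
The two lemmas of this section are standard.

\bigskip

\begin{Lemma}\label{Pre1} The number of $K$-orbits in $Y$ is finite exactly when $\modd(K;Y)=0$. \end{Lemma}

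\begin{proof} If there are finitely many orbits, then every non-empty $Y_{[i]}$ has dimension $i$. Conversely, let $\dim Y_{[i]}\le i$. Then each orbit in $Y_{[i]}$ is dense and open in an irreducible
component of $Y_{[i]}$, and no component contains two dense open orbits. \end{proof}

\bigskip
\noindent
The next lemma says that enlarging the group does not increase the number of parameters of a family of orbits.

\bigskip

\begin{Lemma}\label{Pre2} Let $H \subseteq K$ be a closed subgroup and $X \subseteq Y$ a non-empty, locally closed, $H$-stable subset. If $\dim K\dact x=i$ and $\dim H\dact x=j$ for all $x \in X$, then
\[ \dim K\dact X-i \le \dim X-j.\] \end{Lemma}

\begin{proof} Consider the morphism $\mu : K\times X \lra Y \ ; \ (g,x) \mapsto g\dact x$. Its fiber over $x \in X$ contains $(ch,h^{-1}\dact x)$ for all $c \in C_K(x)$ and $h \in H$. Hence
\[ \dim \mu^{-1}(x) \ge \dim C_K(x)H = \dim C_K(x)+\dim H-\dim C_H(x) = \dim K-i+j.\]
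Every non-empty fiber is a $K$-translate of one of these, so (D1) gives $\dim K+\dim X \ge \dim K\dact X+\dim K-i+j$. \end{proof}

\bigskip

\section{Centralizers}\label{S:Cen}
From now on, $G$, $B$, $U$ and $\fu$ are as in the Introduction, and $\fg:=\Lie(G)$. We fix a maximal torus $T \subseteq B$ with character group $X(T)$, and let $R \supseteq R^+ \supseteq \Delta$ be
the sets of roots, positive roots and simple roots, so that $\fu=\bigoplus_{\alpha \in R^+}\fg_\alpha$. The semisimple rank of $G$ is $\ssrk(G)=|\Delta|=\dim T-\dim Z(G)$. We put
\[ d(G) := \dim B-\dim Z(G) = \dim\fu+\ssrk(G).\]
We write $g\dact x:=\Ad(g)(x)$, and $C_\fn(x):=\{y \in \fn \ ; \ [x,y]=0\}$ for an element $x$ of a Lie algebra $\fn$.

\bigskip

\subsection{Levi subgroups}\label{S:Levi}
By a {\it Levi subgroup} we mean the centralizer $L=C_G(S)$ of a subtorus $S \subseteq T$. The following facts hold in any characteristic, cf.\ \cite[(5.4.7), (6.4.7), (7.6.4)]{Sp}. The group $L$ is connected
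and reductive, and it is determined by its root system $R_L=\{\alpha \in R \ ; \ \alpha|_S=1\}$. In particular, there are only finitely many Levi subgroups. Moreover, $B_L:=B\cap L$ is a Borel subgroup of $L$. Its
unipotent radical $U_L:=U\cap L$ has the Lie algebra
\[ \fu_L = \bigoplus_{\alpha \in R_L\cap R^+}\fg_\alpha = \{x \in \fu \ ; \ s\dact x=x \ \text{ for all } s \in S\}.\]
Thus $d(L)=\dim B_L-\dim Z(L)=\dim\fu_L+\ssrk(L)$.

\bigskip

\begin{Lem}\label{Le1} For every $B$-orbit $\cO \subseteq \fu$, there are a Levi subgroup $L$ and an element $x \in \cO\cap\fu_L$ such that
\[ \dim B_L\dact x+\dim C_{\fu_L}(x) \ge d(L).\] \end{Lem}

\begin{proof} Every torus of $B$ is $B$-conjugate to a subtorus of $T$. We can therefore choose $x \in \cO$ so that $T$ contains a maximal torus $S$ of $C_B(x)$. Put $L:=C_G(S)$. Then $x \in \fu_L$ and
$S \subseteq Z(L)$.

The torus $S$ is also maximal in the connected solvable group $C_{B_L}(x)^\circ$. Hence this group is the product of $S$ and its unipotent radical \cite[(6.3.5)]{Sp}. The latter lies in $C_{U_L}(x)$, whose Lie algebra
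is contained in $C_{\fu_L}(x)$. It follows that
\[ \dim B_L-\dim B_L\dact x = \dim C_{B_L}(x) \le \dim Z(L)+\dim C_{\fu_L}(x). \qedhere\] \end{proof}

\bigskip

\subsection{Trace forms}
The characteristic of $k$ is {\it good} for $G$ if it is zero, or a prime that divides no coefficient of the highest root of any irreducible component of $R$. We need two classical facts.
\begin{enumerate}
\item[(T1)] Up to isomorphism, the algebraic group $U$ depends only on $R$. Indeed, $U$ maps isomorphically onto its image in the adjoint group of $G$ \cite[\S22]{Bo}, and that group is determined by $R$
\cite[(9.6.2)]{Sp}.
\item[(T2)] If $\Char(k)$ is good, then $R$ is the root system of a closed, connected reductive subgroup of some $\GL(V)$, on whose Lie algebra the form $(a,b) \mapsto \tr(ab)$ is non-degenerate.
For irreducible $R$, take $\GL_n$, $\SO_n$ or $\Sp_{2n}$ with the natural module, or an exceptional adjoint group with the adjoint module, see \cite{Ri} or \cite[(I.5.3)]{SS}. In general, take the direct product
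of these groups, acting on the direct sum of the modules.
\end{enumerate}
Part (1) of the next lemma is Goodwin's result \cite[(4.2)]{Go}. We prove it by Richardson's tangent space argument, which is applied in the same way in \cite[\S3]{GMR} and \cite[\S4]{GG}.

\bigskip

\begin{Lem}\label{Tr1} Let $\Char(k)$ be good for $G$. Then every $x \in \fu$ satisfies
\begin{enumerate}
\item $\dim C_\fu(x)=\dim C_U(x)$, and
\item $\dim B\dact x+\dim C_\fu(x) \le d(G)$. \end{enumerate} \end{Lem}

\begin{proof} (1) The assertion only involves $U$. By (T1) and (T2), we may assume that $G \subseteq \GL(V)$ and that the trace form is non-degenerate on $\fg$. As the form is invariant, the orthogonal projection
$\pi : \fgl(V) \lra \fg$ commutes with $\Ad(G)$ and with $\ad x$.

Choose a cocharacter $\lambda : k^\times \lra T$ with $\langle\alpha,\lambda\rangle>0$ for all $\alpha \in R^+$, and let $\fa$ be the sum of the weight spaces of $\lambda$ in $\fgl(V)$ of positive weight. Then
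$\pi(\fa) \subseteq \fa\cap\fg=\fu$. Since $\fa$ is a nilpotent associative algebra, $A:=1+\fa$ is a closed subgroup of $\GL(V)$ with Lie algebra $\fa$. It contains $U$, because
$\lim_{t\to 0}\lambda(t)u\lambda(t)^{-1}=1$ for all $u \in U$.

From $C_A(x)=1+C_\fa(x)$ we get $\dim A\dact x=\dim\,[\fa,x]$. As orbits are smooth, the inclusion $[\fa,x] \subseteq T_x(A\dact x)$ is an equality. Now $U\dact x$ lies in both $A\dact x$ and $\fg$, so that
\[ [\fu,x] \subseteq T_x(U\dact x) \subseteq [\fa,x]\cap\fg \subseteq \pi([\fa,x]) = [\pi(\fa),x] \subseteq [\fu,x].\]
Thus $\dim U\dact x=\dim\,[\fu,x]$, which is equivalent to (1).

(2) The group $C_B(x)$ contains $Z(G)C_U(x)$, and $Z(G)\cap U$ is trivial. By (1), we obtain $\dim B-\dim B\dact x \ge \dim Z(G)+\dim C_\fu(x)$. \end{proof}

\bigskip

\section{The commuting variety of $\fu$}\label{S:Com}
Let $\pr_1 : \cC_2(\fu) \lra \fu$ be the projection onto the first factor. Its fiber over $x$ is $\{x\}\times C_\fu(x)$. The sets $\fu_{[i]}$ always refer to the action of $B$.

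\bigskip

\subsection{Counting equations}

\begin{Prop}\label{Eq1} In any characteristic,
\begin{enumerate}
\item every irreducible component of $\cC_2(\fu)$ has dimension $\ge d(G)$, and
\item $\dim\cC_2(\fu_L)-d(L) \le \dim\cC_2(\fu)-d(G)$ for every Levi subgroup $L$. \end{enumerate} \end{Prop}

\begin{proof} (1) The bracket maps $\fu\times\fu$ to $\bigoplus_{\alpha \in R^+\smallsetminus\Delta}\fg_\alpha$, with zero fiber $\cC_2(\fu)$. By (D2), every component has dimension at least
$2\dim\fu-(\dim\fu-|\Delta|)=d(G)$.

(2) The set $R_L$ is the intersection of $R$ with a subspace of $\QQ\otimes X(T)$. Hence its basis relative to $B_L$ extends to a basis of $R$ \cite[(VI.1.7), Prop.24]{Bou}, and is carried by an element of the
Weyl group onto a subset $J \subseteq \Delta$. A representative of this element maps the Lie algebra $\fu_L$ isomorphically onto
\[ \fu_J := \bigoplus_{\alpha \in R^+_J}\fg_\alpha, \ \ \ \text{where} \ \ R^+_J:=R\cap\NN_0J.\]
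In particular, $\cC_2(\fu_L)\cong\cC_2(\fu_J)$ and $d(L)=\dim\fu_J+|J|$.

Let $\fn$ be the sum of the $\fg_\alpha$ with $\alpha \in R^+\smallsetminus R^+_J$, and let $\fn' \subseteq \fn$ be the sum of those for which $\alpha$ is not simple. Then
\[ \fu=\fu_J\oplus\fn, \ \ \ \ \ [\fu,\fn] \subseteq \fn', \ \ \ \ \ \dim\fn'=\dim\fn-|\Delta\smallsetminus J|.\]
Let $C$ be an irreducible component of $\cC_2(\fu_J)$ of maximal dimension. Since $[x,y]=0$ for $(x,y) \in C$, we have a morphism
\[ f : C\times\fn\times\fn \lra \fn' \ \ ; \ \ ((x,y),x',y') \mapsto [x+x',y+y'].\]
Its zero fiber contains $C\times\{0\}\times\{0\}$, so it is not empty. It embeds into $\cC_2(\fu)$ via $((x,y),x',y') \mapsto (x+x',y+y')$. Thus (D2) yields
\begin{align*} \dim\cC_2(\fu) \ge \dim C+2\dim\fn-\dim\fn' &= \dim C+\dim\fn+|\Delta\smallsetminus J| \\
 &= \dim\cC_2(\fu_L)+d(G)-d(L). \qedhere \end{align*} \end{proof}

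\bigskip

\subsection{The dimension formula}

\begin{Thm}\label{Df1} We have $\dim\cC_2(\fu) \ge d(G)+\modd(B;\fu)$, with equality if $\Char(k)$ is good for $G$. \end{Thm}

\begin{proof} Choose $i$ with $\fu_{[i]}\ne\emptyset$ and $\dim\fu_{[i]}-i=\modd(B;\fu)$. For a Levi subgroup $L$ and $0\le j\le i$, the set
\[ X_{L,j} := \{x \in \fu_{[i]}\cap\fu_L \ ; \ \dim B_L\dact x=j \ \text{ and } \ \dim C_{\fu_L}(x) \ge d(L)-j\}\]
is $B_L$-stable and, by semicontinuity, locally closed. Lemma \ref{Le1} shows that $\fu_{[i]}$ is the union of the finitely many sets $B\dact X_{L,j}$. We can thus pick a non-empty $X=X_{L,j}$ with
$\dim B\dact X=\dim\fu_{[i]}$. Then
\[ \modd(B;\fu) = \dim B\dact X-i \le \dim X-j \le \dim\cC_2(\fu_L)-d(L) \le \dim\cC_2(\fu)-d(G).\]
The first inequality is Lemma \ref{Pre2} for $B_L \subseteq B$. The second is (D1) for the surjection $\cC_2(\fu_L)\cap(X\times\fu_L) \lra X$, whose fibers have dimension $\ge d(L)-j$. The third is
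Proposition \ref{Eq1}(2).

Now let $\Char(k)$ be good. For every non-empty $\fu_{[n]}$, Lemma \ref{Tr1}(2) and (D1) give
\[ \dim\pr_1^{-1}(\fu_{[n]}) \le \dim\fu_{[n]}+d(G)-n \le d(G)+\modd(B;\fu).\]
These finitely many preimages cover $\cC_2(\fu)$, and equality follows. \end{proof}

\bigskip

\subsection{Equidimensionality}
Together with Theorem \ref{Df1}, the next result proves the Theorem of the Introduction.

\bigskip

\begin{Thm}\label{Ed1} Let $\Char(k)$ be good for $G$. The least dimension of an irreducible component of $\cC_2(\fu)$ is $d(G)$, and $\cC_2(\fu)$ is equidimensional precisely when $\fu$ consists of finitely
many $B$-orbits. \end{Thm}

\begin{proof} The regular nilpotent elements in $\fu$ form an open $B$-orbit $\cO$, cf.\ \cite[(5.2.3)]{Ca}. By Lemma \ref{Tr1}(2) and (D1), the non-empty open subset $\pr_1^{-1}(\cO)$ of $\cC_2(\fu)$
has dimension $\le d(G)$. So does every irreducible component that meets it, and Proposition \ref{Eq1}(1) gives the first assertion.

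By Theorem \ref{Df1}, the largest dimension of a component is $d(G)+\modd(B;\fu)$. Equidimensionality therefore amounts to $\modd(B;\fu)=0$, and Lemma \ref{Pre1} applies. \end{proof}

\bigskip
\noindent
The description of the components given in \cite{GR} and \cite{Fa} follows as well. Call an orbit $B\dact x$ {\it distinguished} if $Z(G)^\circ$ is a maximal torus of $C_B(x)$.

\bigskip

\begin{Cor}\label{Ed2} Let $\Char(k)$ be good for $G$ and $\modd(B;\fu)=0$. Then $\cO \mapsto \overline{\pr_1^{-1}(\cO)}$ is a bijection from the distinguished $B$-orbits in $\fu$ onto the irreducible components
of $\cC_2(\fu)$. \end{Cor}

\begin{proof} The finitely many sets $\pr_1^{-1}(B\dact x)=B\dact(\{x\}\times C_\fu(x))$ are irreducible and locally closed, and they partition $\cC_2(\fu)$. By Theorem \ref{Ed1}, the components correspond to those
of dimension $d(G)$. If $S \supseteq Z(G)^\circ$ is a maximal torus of $C_B(x)$, then Lemma \ref{Tr1}(1) gives
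\[ \dim\pr_1^{-1}(B\dact x) = \dim B-\dim C_B(x)+\dim C_U(x) = \dim B-\dim S.\]
This equals $d(G)$ exactly when $S=Z(G)^\circ$. \end{proof}

\bigskip

\begin{Remarks} (1) \ In good characteristic, Lemma \ref{Tr1}(1) and (D1) also give $\dim\cC_2(\fu)=\dim U+\modd(U;\fu)$. Hence the identity $\modd(U;\fu)=\modd(B;\fu)+\ssrk(G)$ of \cite[Thm.10]{GMR}
is a consequence of Theorem \ref{Df1}.

(2) \ The case analyses of \cite{GR} and \cite{Fa} also yield the number of components for each of the types $A_1,\ldots,A_4,B_2$. These numbers are not part of the Theorem, and we have not recomputed them.
\end{Remarks}

\bigskip

\end{document}
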